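# DUALITY BETWEEN PRICE AND RETURN: A FATOU LEMMA APPROACH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Norvaiša's theorem that the product integral and the logarithmic Left Young integral are mutually inverse on functions whose local 2-variation is determined by jumps. The proof rests on Fatou's inequality for sums over partitions. It uses no chain rule and no prior theory of product or Young integrals. We also give a short proof that a pathwise self-financing strategy is approximable by simple ones, with no assumption on variation.

## 1 Introduction and discussion

*1.1. Prices and returns.* In discrete time one obtains a return by adding the relative increments of a price, and recovers the price by multiplication. The main result of Norvaiša (2000) carries this duality over to continuous time for the class $\mathcal W_2^*$ defined below. It is Theorem 2.7 of that paper. Propositions 2.3 and 2.6 there add explicit formulas and convergence along sequences of partitions. Theorem 2.1 below contains all three statements.

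*1.2. Earlier proofs.* The duality is due to Mac Nerney (1963) for bounded variation, and to Dudley and Norvaiša (1999) for bounded $p$-variation with $p<2$. Helton (1973) related the existence of sum and product integrals when the sums of squares converge.

The proof in Norvaiša (2000) imports two theorems: the existence theorem for real product integrals of Dudley and Norvaiša (1999, Theorem 4.4), and the chain rule of Norvaiša (1999). The two propositions further require a lemma on the 2-variation over open intervals, and each has its own error estimate. Norvaiša (2001) reproves the first imported theorem and extends the duality to functions having a quadratic variation along a sequence of partitions. Related chain rules with jumps are proved by Föllmer (1981), Hirai (2019), and Li and Gao (2026). These proofs set aside the large jumps and estimate Taylor remainders between them.

*1.3. Fatou's inequality.* For nonnegative terms, a sum over a partition is asymptotically at least the contribution of the jumps, because all other terms can be discarded. The definition of $\mathcal W_2^*$ is the opposite inequality for squared increments. Together these two facts determine the limit of every sum dominated by squared increments, and nothing has to be estimated between the jumps. The product integral and the Left Young integral then become instances of one operation, which replaces each jump $u$ by $\psi(u)$. The duality reduces to the fact that $\log(1+u)$ and $e^u-1$ are inverse functions.

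Applying Fatou's lemma to $B\pm A$ is the classical proof of dominated convergence; see Pratt (1960). For semimartingales, the operation on jumps goes back to Émery (1978). Černý and Ruf (2022) prove its composition rule and use it to express the stochastic exponential and logarithm. Our contribution is to apply the Fatou argument to sums over partitions, where it replaces all the tools listed in 1.2.

*1.4. Trading strategies.* Theorem 3.5 of Norvaiša (2000), which extends a result of Harrison, Pitbladdo and Schaefer (1984), approximates a portfolio by simple self-financing ones. Section 3 proves a stronger statement using Kolmogorov's (1930) argument on differential equivalence.

## 2 Price and return as changes of jumps

*2.1. The duality theorem.* Let $I_T$ be $[0,T]$ or $[0,T)$. We write $\lim_\kappa$ for a limit under refinement of partitions $\kappa=\{t_0<\dots<t_n\}$. A function $x$ is *regulated* if it has finite one-sided limits. Its jumps are $\Delta^-x(r)=x(r)-x(r-)$ and $\Delta^+x(r)=x(r+)-x(r)$, taken to be zero where undefined. We abbreviate
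$$\sum\nolimits^{t}\rho(\Delta x):=\sum_{(0,t]}\rho(\Delta^-x)+\sum_{[0,t)}\rho(\Delta^+x).$$

Put $s_2(x;\kappa)=\sum_i[x(t_i)-x(t_{i-1})]^2$. If these sums are bounded, then $x$ is regulated. The class $\mathcal W_2^*(I_T)$ consists of those $x$ for which they are bounded and
$$\limsup_\kappa s_2(x;\kappa)=\sum_{I_T}\big[(\Delta^-x)^2+(\Delta^+x)^2\big].$$
The left side is the local 2-variation of $x$.

For regulated $h$ and $f$, the *Left Young integral* is
$$(LY)\int_0^t h\,df:=(RS)\int_0^t h_-\,df_+ + h(0)\Delta^+f(0)+\sum_{(0,t)}\Delta^-h\,\Delta^+f.\tag{2.1}$$
Here $h_-(r)=h(r-)$ and $f_+(r)=f(r+)$, except that $h_-(0)=h(0)$ and $f_+(t)=f(t)$. The Riemann–Stieltjes integral must exist under refinement with arbitrary tags, and the series must converge absolutely. Using partitions of $[0,t]$, set
$$\mathcal P(g)(t):=\lim_\kappa\prod_i[1+g(t_i)-g(t_{i-1})],\qquad \mathcal S(f)(t):=(LY)\int_0^t\frac{df}{f},$$
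with $\mathcal P(g)(0)=1$ and $\mathcal S(f)(0)=0$.

Let $\mathfrak Q$ be the set of nested sequences $\lambda=\{\lambda(m)\}$ of partitions of $[0,T]$ with dense union. Write $\lambda(m)\wedge t=\{s\wedge t: s\in\lambda(m)\}$. Denote by $\mathcal E_\lambda(g)(t)$ and $\mathcal L_\lambda(f)(t)$ the limits, along $\lambda(m)\wedge t$, of
$$\prod_i[1+g(t_i)-g(t_{i-1})]\qquad\text{and}\qquad\sum_i\frac{f(t_i)-f(t_{i-1})}{f(t_{i-1})}.$$
Call $\lambda\in\mathfrak Q$ *admissible* for $x$ if its union contains every point where $\Delta^-x\,\Delta^+x\ne0$. Every sequence in the class $\mathfrak Q(x)$ of Norvaiša (2000) is admissible.

**Theorem 2.1.** I. *Let $g\in\mathcal W_2^*(I_T)$ have all jumps greater than $-1$. Then $\mathcal P(g)$ exists, belongs to $\mathcal W_2^*(I_T)$, is bounded away from zero, and*
$$\mathcal P(g)(t)=\exp\Big\{g(t)-g(0)+\sum\nolimits^t\big[\log(1+\Delta g)-\Delta g\big]\Big\}.\tag{2.2}$$
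*Moreover, $\mathcal S(\mathcal P(g))=g-g(0)$.*

II. *Let $f\in\mathcal W_2^*(I_T)$ and $f\ge\delta>0$. Then $\mathcal S(f)$ exists, belongs to $\mathcal W_2^*(I_T)$, has all jumps greater than $-1$, and*
$$\mathcal S(f)(t)=\log\frac{f(t)}{f(0)}+\sum_{(0,t]}\Big[\frac{\Delta^-f}{f_-}-\log\frac f{f_-}\Big]+\sum_{[0,t)}\Big[\frac{\Delta^+f}{f}-\log\frac{f_+}f\Big].\tag{2.3}$$
*Moreover, $\mathcal P(\mathcal S(f))=f/f(0)$. The series in* (2.2) *and* (2.3) *converge absolutely.*

III. *If $\lambda$ is admissible for $g$, then $\mathcal E_\lambda(g)=\mathcal P(g)$ and $\mathcal L_\lambda(\mathcal E_\lambda(g))=g-g(0)$. If $\lambda$ is admissible for $f$, then $\mathcal L_\lambda(f)=\mathcal S(f)$ and $\mathcal E_\lambda(\mathcal L_\lambda(f))=f/f(0)$.*

It suffices to treat $I_T=[0,T]$. Indeed, a function with bounded sums $s_2$ on $[0,T)$ has a limit at $T$. Taking this limit as its value at $T$ creates no jump. It adds to $s_2(x;\kappa)$ the bounded term $[x(T-)-x(\max\kappa)]^2$, which tends to zero under refinement. So $\mathcal W_2^*([0,T))$ consists of the restrictions of those members of $\mathcal W_2^*([0,T])$ that are left-continuous at $T$, and (2.2) and (2.3) preserve left-continuity. From now on $\mathcal W_2^*=\mathcal W_2^*([0,T])$.

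*2.2. Dominated convergence.* Call a real function $A(s,t)$, $0\le s<t\le T$, *regulated* if the finite limits
$$A^-(r)=\lim_{s\uparrow r}A(s,r)\quad(r>0),\qquad A^+(r)=\lim_{t\downarrow r}A(r,t)\quad(r<T)$$
exist. Put
$$\sigma(A;\kappa)=\sum_iA(t_{i-1},t_i),\qquad J(A)=\sum_{(0,T]}A^-+\sum_{[0,T)}A^+.$$
Let $\mathcal J$ be the vector space of regulated $A$ such that the sums $\sigma(|A|;\kappa)$ are bounded, $J(|A|)<\infty$, and $\lim_\kappa\sigma(A;\kappa)=J(A)$.

**Lemma 2.2.** *Let $A$ be regulated.*

(a) *If $A\ge0$, then $\liminf_\kappa\sigma(A;\kappa)\ge J(A)$.*

(b) *If $|A|\le B$ for some $B\in\mathcal J$, then $A\in\mathcal J$.*

*Proof.* (a) Fix a finite set $\mu\subset[0,T]$. Eventually $\kappa$ contains $\mu$, and no interval of $\kappa$ has both ends in $\mu$. Discard the intervals having no end in $\mu$. Each remaining interval shrinks under refinement to its end in $\mu$. Hence the remaining sum tends to the part of $J(A)$ indexed by $\mu$. Now take the supremum over $\mu$.

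(b) We have $\sigma(|A|;\kappa)\le\sigma(B;\kappa)$ and $J(|A|)\le J(B)$. Apply (a) to $B\pm A$ and subtract $\lim_\kappa\sigma(B;\kappa)=J(B)$. This gives $\liminf_\kappa\sigma(\pm A;\kappa)\ge\pm J(A)$ for both signs. ∎

We need two kinds of majorant:
$$Q_x(s,t)=[x(t)-x(s)]^2,\qquad M_w(s,t)=\sum_{r\in[s,t]}w(r),$$
where $w\ge0$ is summable over $[0,T]$. By (a), a regulated $x$ belongs to $\mathcal W_2^*$ exactly when $Q_x\in\mathcal J$. Also $M_w\in\mathcal J$, because $M_w^\pm=w$ and
$$\sigma(M_w;\kappa)=\sum_{[0,T]}w+\sum_{\kappa\cap(0,T)}w\ \uparrow\ J(M_w).$$

For $x\in\mathcal W_2^*$, part (b) has two immediate consequences.

1. The restriction of $x$ to $[0,t]$ is in $\mathcal W_2^*([0,t])$. To see this, take $A(s,u)=Q_x(s,u)1_{\{u\le t\}}$.
2. If $y$ is regulated and $|y(t)-y(s)|\le K|x(t)-x(s)|+M_w(s,t)$ for all $s<t$, then $y\in\mathcal W_2^*$. Indeed, $Q_y\le2K^2Q_x+2M_w(0,T)M_w$. In particular, $e^x\in\mathcal W_2^*$, and $\log x\in\mathcal W_2^*$ if $\inf x>0$.

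*2.3. Changing the jumps.* Let $\Psi$ be the set of continuous $\psi:\mathbb R\to\mathbb R$ with $\psi(u)=u+O(u^2)$ as $u\to0$. For $x\in\mathcal W_2^*$ and $\psi\in\Psi$, define
$$x^\psi(t):=x(t)-x(0)+\sum\nolimits^t\big[\psi(\Delta x)-\Delta x\big].$$

**Proposition 2.3.** (a) *This series converges absolutely, $x^\psi\in\mathcal W_2^*$, and $\Delta^\pm x^\psi=\psi(\Delta^\pm x)$.*

(b) *If $\chi\in\Psi$ and $\chi(\psi(u))=u$ for every jump $u$ of $x$, then $(x^\psi)^\chi=x-x(0)$.*

(c) *The sums $\sum_i\psi\big(x(t_i)-x(t_{i-1})\big)$ over partitions of $[0,t]$ tend to $x^\psi(t)$, both under refinement and along $\lambda(m)\wedge t$ for every $\lambda$ admissible for $x$.*

*Proof.* Put $\rho(u)=\psi(u)-u$. Since $x$ is bounded, $|\rho(u)|\le Cu^2$ for all its increments and jumps $u$.

(a) The function $w=|\rho(\Delta^-x)|+|\rho(\Delta^+x)|$ is summable. Thus the series defines a regulated function of $t$ with jumps $\rho(\Delta^\pm x)$ and increments bounded by $M_w$. Consequence 2 applies.

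(b) A jump $u$ contributes $\psi(u)-u$ in the first transformation and $u-\psi(u)$ in the second.

(c) By consequence 1 we may take $t=T$. The function $A(s,t)=\rho(x(t)-x(s))$ is regulated and $|A|\le CQ_x$. By Lemma 2.2, the sums, which equal $x(T)-x(0)+\sigma(A;\kappa)$, tend under refinement to $x(T)-x(0)+J(A)=x^\psi(T)$.

To pass to $\lambda$ we use Darboux's classical device. Choose $\kappa$ so that the sum over each of its refinements is within $\epsilon$ of $x^\psi(T)$. For large $m$, the points $r\in\kappa\setminus\lambda(m)$ lie outside the union of $\lambda$ and in distinct intervals of $\lambda(m)$. Inserting such an $r$ changes the sum over $\lambda(m)$ by a quantity tending to
$$\psi(\Delta^-x(r))+\psi(\Delta^+x(r))-\psi\big(\Delta^-x(r)+\Delta^+x(r)\big).$$
This is zero, since one of the two jumps vanishes. So the sums over $\lambda(m)$ and $\lambda(m)\cup\kappa$ differ by $o(1)$, and $\epsilon$ is arbitrary. ∎

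*2.4. The two integrals.* Put $\eta(u)=e^u-1$, so that $\eta\in\Psi$. We first evaluate the Left Young integral from its definition.

**Lemma 2.4.** *If $f\in\mathcal W_2^*$ and $f\ge\delta>0$, then $\mathcal S(f)$ exists and equals $(\log f)^\eta$.*

*Proof.* By consequence 1 it suffices to evaluate at $T$. For $\xi\in\{s,t\}$ let
$$E_\xi(s,t)=\frac{f_+(t)-f_+(s)}{f_-(\xi)}-\log\frac{f_+(t)}{f_+(s)},$$
and let $\underline E$ and $\overline E$ be the smaller and the larger of these two values. Put $j=|\Delta^-f|+|\Delta^+f|$.

By the mean value theorem, the logarithm equals $[f_+(t)-f_+(s)]/\theta$ for some $\theta$ between $f_+(s)$ and $f_+(t)$. The numbers $f_\pm(s)$, $f_\pm(t)$ and $\theta$ are at least $\delta$, and they lie in an interval of length $|f(t)-f(s)|+j(s)+j(t)$. Therefore
$$|\underline E|,\ |\overline E|\le3\delta^{-2}\big(Q_f+M_{j^2}\big).$$
Write $a=\Delta^-\log f$, $b=\Delta^+\log f$ and $\rho(u)=e^u-1-u$. For either choice of $\xi$, the one-sided limits are $E^+=0$ and $E^-=\rho(a+b)$. By Lemma 2.2, both $\underline E$ and $\overline E$ belong to $\mathcal J$.

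Splitting each interval at its tag does not change a Riemann–Stieltjes sum for $\int(1/f_-)\,df_+$. It gives a finer partition $\kappa'$ in which every tag is an endpoint. The sum minus $\log[f(T)/f(0+)]$ therefore lies between $\sigma(\underline E;\kappa')$ and $\sigma(\overline E;\kappa')$. Hence
$$(RS)\int_0^T\frac{df_+}{f_-}=\log\frac{f(T)}{f(0+)}+\sum_{(0,T]}\rho(a+b).$$

The remaining terms of (2.1), with $h=1/f$, are
$$h(0)\Delta^+f(0)=b(0)+\rho(b(0)),\qquad \Delta^-h\,\Delta^+f=-(e^a-1)(e^b-1)=\rho(a)+\rho(b)-\rho(a+b).$$
The last expression is absolutely summable. Adding, and using $b(T)=0$, we obtain
$$\mathcal S(f)(T)=\log\frac{f(T)}{f(0)}+\sum_{(0,T]}\rho(a)+\sum_{[0,T)}\rho(b)=(\log f)^\eta(T).\qquad∎$$

*Proof of Theorem 2.1.* I. The jumps of $g$ are square summable and exceed $-1$. So there are constants $-1<c<d<0$ such that every jump is at least $d$. Let $u_i$ be the increments of $g$ over a partition of $[0,t]$. The limits in the next two paragraphs hold in both senses of Proposition 2.3(c).

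The function $u\mapsto\max(u,d)$ is in $\Psi$ and fixes every jump of $g$. Thus $\sum_i[\max(u_i,d)-u_i]\to0$, and eventually all $u_i$ exceed $c$.

With $\ell(u)=\log(1+\max(u,c))$, which is in $\Psi$, we then have
$$\prod_i(1+u_i)=\exp\sum_i\ell(u_i)\longrightarrow\exp g^\ell(t).\tag{2.4}$$
So $\mathcal P(g)=\exp g^\ell$, which is (2.2). This function is bounded away from zero and lies in $\mathcal W_2^*$ by consequence 2. Lemma 2.4 and Proposition 2.3(b) give
$$\mathcal S(\mathcal P(g))=(g^\ell)^\eta=g-g(0).$$

II. By Lemma 2.4, $\mathcal S(f)=(\log f)^\eta$, which is (2.3). By Proposition 2.3(a), this function is in $\mathcal W_2^*$ and its jumps $\eta(\Delta^\pm\log f)$ exceed $-1$. Choose $\ell$ for it as in part I. Then
$$\mathcal P(\mathcal S(f))=\exp\big((\log f)^\eta\big)^\ell=\exp\{\log f-\log f(0)\}=f/f(0).$$

III. Relation (2.4) gives $\mathcal E_\lambda(g)=\mathcal P(g)$. Since $[f(t)-f(s)]/f(s)=\eta(\log f(t)-\log f(s))$, Proposition 2.3(c) gives $\mathcal L_\lambda(f)=(\log f)^\eta=\mathcal S(f)$. By Proposition 2.3(a), neither $\mathcal P$ nor $\mathcal S$ creates a left or right jump, so both preserve admissibility. The remaining identities follow from I and II. ∎

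## 3 Approximation of pathwise strategies

We use the definitions of Norvaiša (2000, Section 3). A *price* is a function $P=(P_0,\dots,P_\nu)$ on $[0,T]$ with $\inf P_k>0$ for each $k$.

A function $\phi=(\phi_0,\dots,\phi_\nu)$ is a *$P$-trading strategy* if there is $\lambda_0\in\mathfrak Q$ with the following property. For all $k$ and $t$, and every $\lambda\in\mathfrak Q$ with $\lambda(m)\supset\lambda_0(m)$ for all $m$, the sums
$$\sum_i\phi_k(t_{i-1})[P_k(t_i)-P_k(t_{i-1})]$$
over $\lambda(m)\wedge t$ converge to a limit independent of $\lambda$. The sum of these limits over $k$ is the gain $G^\phi(t)$, and the value is $V^\phi=\phi\cdot P$. The strategy is *self-financing* if $V^\phi=V^\phi(0)+G^\phi$. It is *simple* if its components are step functions.

**Theorem 3.1.** *Let $\phi$ be a self-financing $P$-trading strategy. There are simple self-financing $P$-trading strategies $\phi^N$ such that $V^{\phi^N}(0)=V^\phi(0)$ and $V^{\phi^N}(t)\to V^\phi(t)$ for every $t\in[0,T]$. The convergence is uniform if $P_0$ is bounded.*

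Theorem 3.5 of Norvaiša (2000) gives convergence at $T$, assuming that $\inf V^\phi>0$ and that $P$ and $\phi$ satisfy conditions on their variation. Its printed statement omits the hypothesis that $\phi$ is self-financing, although its proof uses this in equation (3.6) there. The hypothesis cannot be dropped. If all $P_k\equiv1$ and $\phi_k(t)=1+t$, then $V^\phi$ increases, whereas every self-financing portfolio has constant value.

*Proof.* The cost of rebalancing at time $t$ a position held since time $s$ is
$$D(s,t):=[\phi(t)-\phi(s)]\cdot P(t)=V^\phi(t)-V^\phi(s)-\phi(s)\cdot[P(t)-P(s)].$$
Self-financing means that, for every $t$ and every $\lambda$ refining $\lambda_0$ as above,
$$\sigma(D;\lambda(m)\wedge t)\to0.\tag{3.1}$$

Fix $\epsilon>0$. There is a partition $\kappa_0$ such that $|\sigma(D;\kappa)|\le\epsilon$ for all $\kappa\supset\kappa_0$. Otherwise we could choose successively $\lambda(m)\supset\lambda(m-1)\cup\lambda_0(m)$ with $|\sigma(D;\lambda(m))|>\epsilon$, contradicting (3.1).

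Kolmogorov's argument strengthens this to
$$\sigma(|D|;\kappa)\le2\epsilon\qquad\text{for all }\kappa\supset\kappa_0.\tag{3.2}$$
To see this, subdivide by the points of $\lambda_0(m)$ those intervals of $\kappa$ on which $D<0$. Apply (3.1) to $\lambda_0(m)\cup\kappa$ at both ends of each such interval. It shows that their contributions tend to zero. Hence the positive terms of $\sigma(D;\kappa)$ total at most $\epsilon$. The negative terms are treated in the same way.

Now write $\kappa_0=\{t_0<\dots<t_n\}$ and pay the rebalancing costs out of asset $0$. That is, put
$$c_i=\sum_{j=1}^i\frac{D(t_{j-1},t_j)}{P_0(t_j)},\qquad \pi_i=\phi(t_i)-(c_i,0,\dots,0).$$
Then $\pi_0=\phi(0)$ and $\pi_j\cdot P(t_j)=\pi_{j-1}\cdot P(t_j)$. Define $\widetilde\phi(t)=\pi_i$, where $t_i$ is the last point of $\kappa_0$ not exceeding $t$.

The sums defining the gain of $\widetilde\phi$ are the same for all refinements of $\kappa_0$. Added over $k$, they telescope to $\pi_i\cdot P(t)-\pi_0\cdot P(0)$. Thus $\widetilde\phi$ is a simple self-financing $P$-trading strategy with initial value $V^\phi(0)$. Finally, with $D(t,t)=0$, relation (3.2) for $\kappa_0$ and $\kappa_0\cup\{t\}$ gives
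$$|V^\phi(t)-V^{\widetilde\phi}(t)|=|D(t_i,t)+c_iP_0(t)|\le2\epsilon\Big(1+\frac{P_0(t)}{\inf P_0}\Big).$$
Take $\epsilon=1/N$. ∎

## 4 Consequences and conclusions

Suppose that almost every sample function of a process $R$ starts at zero, lies in $\mathcal W_2^*$, has jumps greater than $-1$, and is continuous from at least one side at each interior point. Then every $\lambda\in\mathfrak Q$ is admissible for these sample functions. By Theorem 2.1, $\mathcal P(R)$ and $R$ determine each other along all such sequences, outside a single null set. They therefore form an evolutionary system in the sense of Norvaiša (2000).

The proof uses the local 2-variation only to know that $Q_x$ is a majorant in $\mathcal J$. Brownian sample functions do not have this property, and they are not treated here. The proof also uses real logarithms, so it does not replace the Banach algebra theory of Dudley and Norvaiša (1999).
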